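\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Symmetries of All Orders for the Wheeler-DeWitt Equation in
Wormhole Scalar Models and Axion-Dilaton String Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the linear differential symmetries, of arbitrary order, of
the Wheeler-DeWitt equation for an isotropic universe with scalar
fields on the hyperbolic space $H^n$, $n\geq2$. Spatial curvature, a
cosmological constant, any finite mixture of barotropic fluids and any
value of the factor ordering parameter are allowed. For a non-constant
minisuperspace potential, symmetries not generated by $SO(n,1)$ exist
if and only if the potential is of Morse type with a rational exponent.
In that case we obtain all of them, up to a polynomial factor in the
Casimir operator. We prove that the known $U(2,1)$ symmetry of
axion-dilaton cosmology generates every symmetry of the equation for
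which it was found. With the coupling fixed by the string effective
action, however, only S-duality survives. For the Hawking-Page model we
show that $U(1,1)$ is incomplete whenever the renormalization energy is
an integer. The action of the hidden symmetries on the wormhole modes
is found in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Near the initial singularity the geometry of the universe has to be
treated quantum mechanically. In the canonical approach its state is a
solution of the Wheeler-DeWitt equation \cite{DW}, which for
homogeneous models becomes a wave equation on a finite-dimensional
minisuperspace. Even then one must choose a factor ordering and a
boundary condition \cite{HH}. Solutions that are regular for small
universes and damped for large ones describe quantum wormholes
\cite{HP}.

String theory supplies a natural matter content for these models. The
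axion and the dilaton are coordinates on a hyperbolic plane, whose
isometry group $SO(2,1)$ acts as S-duality. Maharana used this group to
separate and solve the Wheeler-DeWitt equation \cite{maha1,maha2}.

Cordero, Granados and Mota \cite{CGM} noticed that the symmetry can be
larger. With a suitable ordering, the Hawking-Page equation and
Maharana's equation are relativistic oscillators \cite{BARS}, invariant
under $U(1,1)$ and $U(2,1)$ respectively. They exhibited the
generators, but did not show that there are no others. Later work on
minisuperspace has dealt mainly with charges built from conformal
Killing vectors \cite{ZPTC,BLOP,TKS,CDGOR}. In particular, Calcinari
{\it et al.} \cite{CDGOR} classify the charges linear in the momenta
for a flat universe with free scalars. They observe that these charges
select the conformal ordering, and they ask what higher-order operators
would impose.

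Related results come from the theory of superintegrable systems.
Perlick classified the spherically symmetric systems with closed
bounded orbits \cite{PERLICK}. They depend on a rational parameter, and
their higher-order integrals were constructed classically in
\cite{BEHR,RIG} and quantum mechanically by Post and Riglioni
\cite{PR}. Recent work treats second-order integrals on conformally
flat spaces \cite{GGK} and builds new families from ladder operators
\cite{MP}. These results do not exclude quantum symmetries of high
order for other potentials, and they do not give the whole symmetry
algebra at a fixed energy, which is what a constraint equation
requires. For zero potential that algebra was found by Eastwood
\cite{EAST}.

In this paper we address both problems, with no bound on the order, for
scalar fields on $H^n$ and any non-constant potential that is a finite
sum of powers of the scale factor. We prove that for $n\geq2$ hidden
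symmetries occur only for Morse potentials with a rational exponent.
These are Lorentzian versions of one of Perlick's families, so the
existence of their symmetries is expected from \cite{PR}. The new
results are that no other case occurs and that the list of symmetries
is complete. The paper is arranged as follows. In section II we solve
the problem for the scale factor and apply the result to the
Hawking-Page model. In section III we prove the classification, apply
it to string cosmology and establish the completeness of $U(n,1)$. In
section IV we find how the symmetries act on the wormhole modes.
Section V contains our conclusions.

\section{Symmetries for the wormhole scalar model}

Throughout, a symmetry of $L\Phi=0$ is a linear differential operator
$D$ with smooth complex coefficients such that $LD=\tilde DL$ for some
differential operator $\tilde D$. Two symmetries are identified if they
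differ by a left multiple of $L$. Thus we include operators that
commute with $L$ only on the solutions.

With $\tau=\ln a$ and a matter-energy renormalization constant $E$, the
Hawking-Page equation \cite{HP,CGM} is
\begin{equation}
\left(\partial_\tau^2-\partial_\phi^2-V(\tau)\right)\Phi=0,
\label{HP}
\end{equation}
where $V=e^{4\tau}+2Ee^{2\tau}$. Other kinds of matter add other
exponentials, so we consider any non-constant finite sum with real
exponents,
\begin{equation}
V(\tau)=\sum_\gamma v_\gamma e^{\gamma\tau}.\label{V}
\end{equation}
Reversing $\tau$ if necessary, we take the largest exponent to be
positive and call it $2\kappa$. We write $\alpha=v_{2\kappa}\neq0$ and
$\beta=v_\kappa$, which may vanish.

Let $A$ and $B$ be polynomials in $N=\partial_\phi$ whose coefficients
are smooth functions on a $\tau$-interval. The operator
$e^{q\phi}(A+B\partial_\tau)$ is a symmetry of (\ref{HP}) if and only
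if
\begin{equation}
\begin{split}
A''+2(N^2+V)B'+V'B&=q(2N+q)A,\\
2A'+B''&=q(2N+q)B,
\end{split}\label{shift}
\end{equation}
where primes denote $\tau$ derivatives. Regarding $N$ as a number,
these equations say that $A+B\partial_\tau$ sends the solutions of
\begin{equation}
\psi''=(N^2+V)\psi\label{radial}
\end{equation}
to solutions of the same equation with $N+q$ in place of $N$. We call a
nonzero solution of (\ref{shift}), polynomial in $N$, a shift of step
$q$. The idea of treating the separation constant as a polynomial
variable is taken from Kalnins, Kress and Miller \cite{KKM1,KKM2}.

For the Morse potential
\begin{equation}
V_M=\alpha e^{2\kappa\tau}+\beta e^{\kappa\tau}\label{morse}
\end{equation}
the factorization method \cite{IH} gives a shift of step $\kappa$,
\begin{equation}
R_N=(2N+\kappa)e^{-\kappa\tau}(N-\partial_\tau)+\beta,\label{R}
\end{equation}
as one checks by substitution in (\ref{shift}). On the solutions of
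(\ref{radial}) it satisfies
\begin{equation}
R_{-N-\kappa}R_N=\beta^2-\alpha(2N+\kappa)^2.\label{RR}
\end{equation}
Hence $R_N$ is invertible for generic $N$. After higher derivatives are
eliminated by means of (\ref{radial}), the product
\begin{equation}
R^{(r)}_N=R_{N+(r-1)\kappa}\cdots R_{N+\kappa}R_N\label{Rr}
\end{equation}
is therefore a shift of step $r\kappa$. We now show that there are
essentially no others. By a quasi-polynomial we mean a finite sum of
terms $\tau^je^{\sigma\tau}$ with real exponents $\sigma$. Whenever we
compare terms with an extreme exponent, we take the highest power of
$\tau$ that accompanies it.

Suppose first that $q=0$. Then
\begin{equation}
-\tfrac12B'''+2(N^2+V)B'+V'B=0.\label{q0}
\end{equation}
If $B\neq0$, its leading coefficient in $N$ is a nonzero constant, and
the lower coefficients follow by successive integrations. So $B$ is a
quasi-polynomial whose largest exponent satisfies $\sigma\geq0$. But
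the terms of (\ref{q0}) with exponent $\sigma+2\kappa$ give
$\sigma+\kappa=0$. We conclude that $B=0$ and $A'=0$.

Now let $q>0$ be real, and put $u=N+q/2$ and $C=A+B'/2$. The second
equation (\ref{shift}) reads $C'=quB$, so $C$ determines the shift. The
first one becomes
\begin{equation}
(4u^2-\partial_\tau^2)(\partial_\tau^2-q^2)C+4VC''+2V'C'=0.\label{C}
\end{equation}
The leading coefficient of $C$ in $u$ is annihilated by
$\partial_\tau^2-q^2$. Each lower coefficient solves an inhomogeneous
equation for this operator, with a source built from a higher
coefficient. Thus $C$ is a quasi-polynomial. Its largest exponent obeys
$\sigma(\sigma+\kappa)=0$, so no exponent is positive, and the leading
coefficient in $u$ is a multiple of $e^{-q\tau}$.

Let $\sigma\leq-q$ be the smallest exponent of $C$. If the smallest
exponent $\gamma$ of $V$ were negative, the terms with exponent
$\sigma+\gamma$ would give $\sigma(2\sigma+\gamma)=0$, which is
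impossible. So $V$ has no negative exponents, and the terms with
exponent $\sigma$ give
\begin{equation}
(4u^2-\sigma^2)(\sigma^2-q^2)+4v_0\sigma^2=0\label{ind}
\end{equation}
identically in $u$. Hence $\sigma=-q$ and $v_0=0$. Since $-q$ is a
simple root of (\ref{ind}) for generic $u$, the coefficient of
$e^{-q\tau}$ does not depend on $\tau$. The coefficient of the highest
power of $\tau$ in $C$ is itself a nonzero solution of (\ref{C}), and
so it contains $e^{-q\tau}$. Therefore no powers of $\tau$ occur at
all. Since every nonzero solution contains $e^{-q\tau}$, the shift is
also unique up to a rational function of $u$.

Dividing by the coefficient of $e^{-q\tau}$ we obtain a finite sum
$C=\sum c_\sigma(u)e^{\sigma\tau}$ with rational $c_\sigma$. Here
$c_{-q}=1$ and $c_\sigma=0$ outside $[-q,0]$. For every real $\sigma$,
\begin{equation}
(4u^2-\sigma^2)(q^2-\sigma^2)c_\sigma
=2\sum_{0<\gamma\leq2\kappa}v_\gamma
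(\sigma-\gamma)(2\sigma-\gamma)c_{\sigma-\gamma}.\label{rec}
\end{equation}
This relation is preserved by $v_\gamma\to e^{\gamma t}v_\gamma$,
$c_\sigma\to e^{(\sigma+q)t}c_\sigma$ for any complex $t$, so we may
set $\alpha=1$. Each step of the recursion costs a factor $u^{-2}$ and
raises $\sigma$ by at most $2\kappa$. By induction over the finitely
many exponents, the limits
$\hat c_\sigma=\lim_{u\to+\infty}u^{(\sigma+q)/\kappa}c_\sigma$ exist,
and only $\gamma=2\kappa$ contributes to them:
\begin{equation}
(q^2-\sigma^2)\hat c_\sigma
=(\sigma-2\kappa)(\sigma-\kappa)\hat c_{\sigma-2\kappa}.\label{chat}
\end{equation}
Put $s_j=-q+2\kappa j$. The sequence $\hat c_{s_j}$, $j\geq0$, starts
at 1 and must terminate, so some $s_j$ equals $\kappa$ or $2\kappa$.
This means that $q=r\kappa$ for a positive integer $r$. Equation
(\ref{chat}) also shows that $\hat c_{s_j}>0$ for $-q\leq s_j\leq0$.

It remains to prove that $V=V_M$. Suppose not, and let $\eta$ be the
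largest exponent of $V-V_M$, so that $0<\eta<2\kappa$ and
$\eta\neq\kappa$. Since $q=r\kappa$, the potential $V_M$ has the shift
(\ref{Rr}). Let $c^M_\sigma$ be its normalized coefficients, and put
$d_\sigma=c_\sigma-c^M_\sigma$. Only finitely many $d_\sigma$ are
nonzero, all with $-q<\sigma\leq0$. We subtract the two recursions
(\ref{rec}). The result is the recursion for $V_M$, applied to $d$,
with a source made of the terms $c_{\sigma-\gamma}$ with
$\gamma\leq\eta$, $\gamma\neq\kappa$. The same induction shows that the
limits
\begin{equation}
\hat d_\sigma=v_\eta^{-1}\lim_{u\to+\infty}
u^{2+(\sigma+q-\eta)/\kappa}d_\sigma
\end{equation}
exist, and that only $\gamma=2\kappa$ and $\gamma=\eta$ contribute. At
the points $\sigma_j=s_j+\eta$ we get
\begin{equation}
(q^2-\sigma_j^2)\hat d_{\sigma_j}
=(\sigma_j-2\kappa)(\sigma_j-\kappa)\hat d_{\sigma_{j-1}}
+\tfrac12s_j(2s_j+\eta)\hat c_{s_j},\qquad j\geq0,\label{dhat}
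\end{equation}
with $\hat d_{\sigma_{-1}}=0$ because $\sigma_{-1}<-q$.

Every $s_j$ is an integer multiple of $\kappa$, and no $\sigma_j$ is.
The last term of (\ref{dhat}) is positive if $s_j<0$, since then
$2s_j+\eta\leq\eta-2\kappa<0$, and it vanishes if $s_j\geq0$. It
follows that $\hat d_{\sigma_j}>0$ as long as $j\geq0$ and
$\sigma_j<0$. Consider the first $j$ with $\sigma_j>0$. Then
$\sigma_j<2\kappa$, and the left side of (\ref{dhat}) vanishes. If
$\sigma_j<\kappa$, both terms on the right are non-negative; the second
is positive when $j=0$, and the first is positive when $j\geq1$. If
$\sigma_j>\kappa$, then $s_j>-\kappa$, so $s_j\geq0$ and $j\geq1$; the
second term vanishes and the first is negative. Both cases are
contradictory.

We have thus proved the following result. {\it For the potentials
(\ref{V}), the shifts of step zero have $B=0$ and $A'=0$. A shift of
step $q>0$ exists if and only if $V=V_M$ and $r=q/\kappa$ is an
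integer. It is then $R_N^{(r)}$ times a rational function of $N$.}

We return to the Hawking-Page model, for which $\kappa=2$, $\alpha=1$
and $\beta=2E$. We consider the symmetries whose coefficients depend on
$\phi$ through finite sums of real exponentials. On the solutions, the
$U(1,1)$ generators of \cite{CGM} are linear combinations of $1$,
$\partial_\phi$ and $S_\pm=e^{\pm2\phi}R_{\pm\partial_\phi}$. By
(\ref{RR}), the algebra they generate is spanned by the operators
$S_\pm^r\partial_\phi^j$. The result above, together with the
reflection $\phi\to-\phi$, shows that a further symmetry exists
precisely when some $R_N^{(r)}$ is divisible by a factor $N-N_0$. This
means that $R_{N_0}^{(r)}$ annihilates all solutions of (\ref{radial}).

Here $R_{-N-2}R_N=4E^2-4(N+1)^2$, so $R_N$ is invertible unless
$N+1=\pm E$. Moreover $R_N=0$ only for $N=-1$ and $E=0$. If $E$ is not
an integer, at most one factor of (\ref{Rr}) is singular, and the
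product is nonzero. If $E$ is an integer, take $r=|E|+1$ and $N_0=-r$.
The factors of (\ref{Rr}) then pair off into scalars from the middle
outwards, an unpaired middle factor being $R_{-1}=2E$. The outermost
pair, or the single factor when $E=0$, gives zero. Thus {\it in this
class of operators $U(1,1)$ generates all symmetries if and only if $E$
is not an integer.} For integer $E$, an additional symmetry is obtained
by dividing $S_+^r$ on the right by $\partial_\phi+r$.

For $E=0$ this gives $a^{-2}e^{2\phi}(\partial_\phi-\partial_\tau)$,
one of the known translations of the flat minisuperspace \cite{ZPTC}.
For $E=\pm1$ it gives the third-order symmetry
\begin{equation}
e^{4\phi}\left[\frac{2}{a^4}(N+1)(N+3)(N-\partial_\tau)
+\frac{2E}{a^2}(2N+3-\partial_\tau)+N+2\right],\qquad N=\partial_\phi .
\end{equation}

\section{Symmetries of axion-dilaton cosmology with barotropic matter}

We first recall the model, keeping track of the normalization of the
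scalar fields. Let $G_{ij}$ be the metric of curvature $-1$ on $H^n$,
$n\geq2$, and consider
\begin{equation}
S=\int d^4x\sqrt{-g}\left(R-\frac{\ell^2}{2}
G_{ij}\partial_\mu\phi^i\partial^\mu\phi^j\right)+S_{\rm fluids}.
\label{action}
\end{equation}
The string effective action of \cite{maha1,maha2,CGM} has $n=2$,
$G=d\phi^2+e^{2\phi}d\chi^2$ and $\ell=1$. For a
Friedmann-Robertson-Walker metric of spatial curvature $k$, and fluids
of density $\epsilon_wa^{-3(1+w)}$, the Lagrangian is
\begin{equation}
\frac{\ell^2a^3}{2}\left(-\dot\tau^2+G_{ij}\dot\phi^i\dot\phi^j\right)
+6ka-\sum_w\epsilon_wa^{-3w},\qquad \tau=\frac{\sqrt{12}}{\ell}\ln a .
\end{equation}
We quantize with the ordering $\partial_a^2+(p/a)\partial_a$ and write
the wave function as $\Psi=a^{(1-p)/2}\Phi$. The Wheeler-DeWitt
equation is then
\begin{equation}
L\Phi=\left(\partial_\tau^2-K-V(\tau)\right)\Phi=0,\qquad
K=\Delta+\rho^2,\quad\rho=\frac{n-1}{2},\label{WDW}
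\end{equation}
where $\Delta$ is the Laplacian of $H^n$. For unit comoving volume,
\begin{equation}
V=\frac{\ell^2(p-1)^2}{48}-\rho^2
+2\ell^2\Big(6ka^4-\sum_w\epsilon_wa^{3(1-w)}\Big).\label{Vphys}
\end{equation}
This potential has the form (\ref{V}), with exponents
\begin{equation}
\gamma=\tfrac{\sqrt3}{2}\,\ell\,(1-w).\label{gamma}
\end{equation}
Curvature counts as $w=-1/3$, a cosmological constant as $w=-1$, and
the renormalization constant $E$ as $w=1/3$. The ordering affects only
$v_0$. In the absence of a stiff fluid ($w=1$), the value $v_0=0$
corresponds to the conformally covariant ordering. We assume that $V$
is not constant.

We realize $H^n$ as a sheet of $x\cdot x=1$ in signature
$(+,-,\dots,-)$. Let $\mathcal U$ be the algebra of operators generated
by $J_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$. It contains $K$ as
a central element. We call a symmetry hidden if it is not in
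$\mathcal U$. No ansatz is made for the coefficients, and they need
only be defined on $I\times\Omega$, with $I$ an interval and
$\Omega\subset H^n$ open and connected.

Division by $L$ puts every symmetry in a unique form
$D=A+B\partial_\tau$, where $A(\tau)$ and $B(\tau)$ are differential
operators on $\Omega$. The symmetry condition is
\begin{equation}
A''+2B'(K+V)+V'B=[K,A],\qquad 2A'+B''=[K,B].\label{det}
\end{equation}
Our aim is to reduce these operator equations to (\ref{shift}).

The first step is to show that $A$ and $B$ are algebraic. Let
$\mathcal D$ be the span of the operators $h(x)U$, with $h$ a
polynomial and $U\in\mathcal U$. The principal symbol of a nonzero $D$
is not a multiple of the symbol of $L$, and it Poisson commutes with
that symbol modulo multiples of it. So it defines a nonzero trace-free
conformal Killing tensor on $I\times\Omega$, which is conformally flat.
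On a connected conformally flat space of dimension at least three, such
tensors of a given rank form a finite-dimensional space
\cite{EAST,MICHEL}. Hence the symmetries of order at most $m$ form a
finite-dimensional $so(n,1)$-module $\mathcal S_m$ under commutation
with the $J_{\mu\nu}$. In particular $A(\tau)$ and $B(\tau)$ are
finite, by which we mean that they lie in finite-dimensional modules.

A finite function on $\Omega$ is a polynomial in $x$. Indeed, an
irreducible finite-dimensional module of functions consists of
eigenfunctions of $\Delta$, which are analytic. Evaluation at a point
is an $so(n)$-invariant functional, and it determines all the Taylor
coefficients. By the branching rule for orthogonal algebras, only the
modules $\mathcal H_l$ of harmonic polynomials of degree $l$ have such
a functional, and it is unique up to scale. So the module is
$\mathcal H_l$ itself.

Next, the tangent space at $x$ is equivariantly identified with the
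orthogonal complement in $so(n,1)$ of the stabilizer of $x$. The symbol
of a finite operator is therefore a polynomial in the $J_{\mu\nu}$
whose coefficients are finite functions. Subtracting the corresponding
element of $\mathcal D$ and using induction on the order, we see that
every finite operator is in $\mathcal D$. Finally, an equivariant map
from $\mathcal S_m$ to operators of order at most $m$ is determined by
its values at one point, so these maps form a finite-dimensional space.
It follows that $A(\tau)$ and $B(\tau)$ lie in a finite-dimensional
subspace of $\mathcal D$ that does not depend on $\tau$.

The second step is to decompose $\mathcal D$. For a nonzero complex
null vector $\xi$, put $y=\xi\cdot x$ and
$Z=G^{ij}(\partial_iy)\partial_j$. We have $Zy=y^2$, and from
$\nabla_i\nabla_jy=G_{ij}y$ we get
\begin{equation}
[K,y]=2Z+ny,\qquad [K,Z]=2y\Delta-(n-2)Z .
\end{equation}
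Define $M_N=Z+(N+\rho)y$. If $KY=N^2Y$, these relations give
\begin{equation}
KM_NY=(N+1)^2M_NY,\qquad M_{-N-1}M_NY=\Theta Y,\qquad
y=\frac{M_N-M_{-N}}{2N},\label{M}
\end{equation}
where
$\Theta=Z^2+(n-2)yZ-y^2\Delta=\xi^\mu\xi^\nu J_{\mu\lambda}J_\nu{}^\lambda$
belongs to $\mathcal U$. Evaluating $M_NM_{-N-1}M_NY$ in two ways shows
that $\Theta M_NY=M_N\Theta Y$. We write
$M_N^{(q)}=M_{N+q-1}\cdots M_{N+1}M_N$.

As in \cite{KKM2}, differential operators are obtained by taking even
parts in $N$. For a polynomial $P(N)=\sum_jP_jN^j$ with operator
coefficients we put $\langle P\rangle=\sum_jP_{2j}K^j$, so that
\begin{equation}
\langle P\rangle Y=\tfrac12\left[P(N)+P(-N)\right]Y
\qquad\hbox{if}\quad KY=N^2Y .
\end{equation}
The spaces $\mathcal H_l$, on which $N=l+\rho$, span the polynomials on
$H^n$. Hence identities between differential operators can be checked
on them. Let $\mathcal T_0=\mathcal U$. For integers $q\geq1$, let
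$\mathcal T_q$ be the span of the operators
$\langle b(N)M_N^{(q)}\rangle U$, over all polynomials $b$, null
vectors $\xi$ and $U\in\mathcal U$.

Apply the last relation (\ref{M}) $m$ times to $Y\in\mathcal H_l$, with
$l>m$. This writes $y^mY$ as a sum over paths of raising and lowering
steps. Adjacent opposite steps give a factor $\Theta$, and reversing
all the steps of a path amounts to $N\to-N$. Therefore
\begin{equation}
y^mY=\sum_{q=m,m-2,\dots\geq0}
\left[b_q(N)M_N^{(q)}+b_q(-N)M_{-N}^{(q)}\right]\Theta^{(m-q)/2}Y
\end{equation}
with rational functions $b_q$. We multiply by a polynomial in $N^2$
that clears the denominators, and by another that vanishes for
$l\leq m$. Since the powers $y^m$ span $\mathcal H_m$, we conclude that
for each $T\in\mathcal D$ there is a nonzero polynomial $f$ with
$Tf(K)\in\sum_q\mathcal T_q$.

For $q\geq1$, the map ${\sf N}T=([K,T]-q^2T)/2q$ acts on $\mathcal T_q$
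by replacing $b(N)$ with $Nb(N)$. Consequently
\begin{equation}
TK={\sf N}^2T,\qquad KT=({\sf N}+q)^2T,\qquad T\in\mathcal T_q .
\label{mod}
\end{equation}
Right multiplication by a nonzero polynomial in $K$ is injective, as
principal symbols show. Since $b({\sf N})b(-{\sf N})$ is such a
multiplication, $\mathcal T_q$ is a torsion-free
$\mathbb C[{\sf N}]$-module. Likewise $\mathcal T_0$ is a torsion-free
$\mathbb C[K]$-module.

The sum of the $\mathcal T_q$ is direct. To see this, let $K_L$ and
$K_R$ denote left and right multiplication by $K$. The space
$\mathcal T_0$ is annihilated by $K_L-K_R$, and $\mathcal T_q$ by
$(K_L-K_R-q^2)^2-4q^2K_R$. These polynomials in $K_L$ have the roots
$(\sqrt{K_R}\pm q)^2$, so they are pairwise coprime over
$\mathbb C(K_R)$. An element common to one space and the sum of the
others is thus annihilated by a nonzero polynomial in $K_R$, and it
vanishes.

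We can now solve (\ref{det}). Choose $f\neq0$ such that
$Df(K)=\sum_qD_q$, where $D_q$ has coefficients in $\mathcal T_q$.
Equations (\ref{det}) involve only $K_L$, $K_R$ and operations in
$\tau$, so each $D_q$ satisfies them separately. The coefficients of
$D_q$ lie in a finitely generated torsion-free module over a polynomial
ring in one variable, and such a module is free. By (\ref{mod}), their
components in a basis satisfy exactly the scalar equations
(\ref{shift}), now with integer $q$. For $q=0$ one reads $K$ as $N^2$.

By section II, $D_0\in\mathcal U$, and for $q\geq1$ the operator $D_q$
vanishes unless $V=V_M$ and $\kappa=q/r$. Suppose that all these $D_q$
vanish. Then $Df(K)\in\mathcal U$, and injectivity gives $B=0$, $A'=0$
and $[K,A]=0$. The symbol of $A$ is then a Killing tensor. On a space
of constant curvature every Killing tensor is a polynomial in the
Killing vectors \cite{THOMPSON}, so induction on the order gives
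$D\in\mathcal U$.

Conversely, let $V=V_M$ and $\kappa=q/r$ with positive integers $q$ and
$r$. By (\ref{shift}) and (\ref{mod}), the operators
\begin{equation}
Q^0_{q,\xi}=\big\langle R_N^{(r)}M_N^{(q)}\big\rangle,\qquad
Q^1_{q,\xi}=\big\langle NR_N^{(r)}M_N^{(q)}\big\rangle\label{Q}
\end{equation}
satisfy (\ref{det}). For $N=l+\rho$ we have $M_Ny^l=2Ny^{l+1}$ and
$M_{-N}y^l=0$, so $\langle M_N^{(q)}\rangle\neq0$. Since $\mathcal T_q$
has no torsion and meets $\mathcal U$ only in zero, the operators
(\ref{Q}) are hidden symmetries. Moreover, each component of a general
$D_q$ is a rational multiple of $R_N^{(r)}$. A denominator $b(N)$ is
removed by including $b(N)b(-N)$ in $f(N^2)$.

This proves the main result of the paper. {\it Let $n\geq2$, and let
$V$ be any non-constant potential (\ref{V}). The Wheeler-DeWitt
equation (\ref{WDW}) has a hidden symmetry, of any order, if and only
if}
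\begin{equation}
V=\alpha e^{2\kappa\tau}+\beta e^{\kappa\tau},\qquad
\alpha\neq0,\quad\kappa\in\mathbb Q\setminus\{0\}.\label{main}
\end{equation}
{\it In that case, for every symmetry $D$ there is a nonzero polynomial
$f$ such that}
\begin{equation}
Df(K)=U+\sum_i\left(Q^0_{q_i,\xi_i}U^0_i+Q^1_{q_i,\xi_i}U^1_i\right),
\label{all}
\end{equation}
{\it where the sum is finite, $U,U_i^0,U_i^1\in\mathcal U$, and the
$q_i$ are positive multiples of the numerator of $\kappa$ in lowest
terms.}

In physical terms, three conditions must hold together. First, $v_0=0$,
so without a stiff fluid a hidden symmetry of any order forces the
conformal ordering. Second, at most two components with $w\neq1$ are
present, and if there are two they satisfy $1-w_1=2(1-w_2)$. Curvature
with radiation is such a pair, and so is a cosmological constant with
dust. Third, $\sqrt3\,\ell(1-w_1)$ is rational. For example, a flat
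universe with dust, a cosmological constant and $\ell^2=3$ has
$\kappa=3/2$, and its first generators (\ref{Q}) are traceless tensors
of rank three.

For the closed universe of \cite{maha1,maha2,CGM} we have
$\kappa=\ell/\sqrt3$. The equation studied in \cite{CGM} has
$\tau=\ln a$, that is, $\ell^2=12$ and $\kappa=2$. This value comes
from the passage from Eq.~(25) to Eq.~(32) of \cite{maha2}, where the
fields are rescaled while the pseudosphere is kept at unit radius. The
change preserves S-duality and separability, but it affects the hidden
symmetries. The action itself has $\ell=1$, for which (\ref{gamma}) is
irrational for every rational $w\neq1$. Therefore {\it with the
coupling of the string effective action, every symmetry of the closed
axion-dilaton universe is a polynomial in the S-duality generators.}
This holds for all $p$ and $E$, and after adding any fluids with
rational $w$, as long as $V$ is not constant.

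For $\ell^2=12$ and $n=2$ we have $v_0=p(p-2)/4$. Hidden symmetries
thus exist only for the ordering $p=2$ chosen in \cite{CGM} and for the
equivalent ordering $p=0$. A nonzero cosmological constant removes all
of them.

Finally, we show that for the oscillator, $V=e^{4\tau}+2Ee^{2\tau}$,
the algebra can be described without the factor $f(K)$. In terms of
$X=e^\tau x$ and $\Psi=e^{-\rho\tau}\Phi$, equation (\ref{WDW}) is
\begin{equation}
L_E\Psi=\left(\partial\cdot\partial-X^2-2E\right)\Psi=0,\qquad
X^2=X\cdot X,\label{osc}
\end{equation}
where now $\partial_\mu=\partial/\partial X^\mu$. The $U(n,1)$
generators are $\bar a_\mu a_\nu$, with
$a_\mu=(X_\mu+\partial_\mu)/\sqrt2$ and
$\bar a_\mu=(X_\mu-\partial_\mu)/\sqrt2$.

All the $q_i$ in (\ref{all}) are even. Thus $Df(K)$ is a polynomial in
$e^{-2\tau}$ and is even under $x\to-x$. (This reflection acts on
$\mathcal D$, whose elements are algebraic operators on the complex
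quadric.) By injectivity $D$ has the same two properties. Hence the
Cartesian coefficients of $D$ are polynomials in $X^\mu$ and $1/X^2$.
We must rule out poles on the light cone.

Assign degree one to both $X^\mu$ and $\partial_\mu$, and degree $-2$
to $1/X^2$. Division by $L_E$ makes $D$ at most linear in $\partial_0$
without raising its degree. If $D\neq0$, its part of highest degree,
with $\partial_\mu$ replaced by $\pi_\mu$, is then a nonzero element
$s$ of $\mathcal R[1/X^2]$, where
$\mathcal R=\mathbb C[X,\pi]/(\pi^2-X^2)$. The highest-degree part of
$[L_E,D]=(\tilde D-D)L_E$ gives
\begin{equation}
\vartheta s=0,\qquad
\vartheta=\pi^\mu\frac{\partial}{\partial X^\mu}
+X^\mu\frac{\partial}{\partial\pi^\mu}.
\end{equation}
Write $s=s_0/(X^2)^j$ with $s_0\in\mathcal R$ and $j\geq0$ minimal.
Then
\begin{equation}
X^2\,\vartheta s_0=2j\,(X\cdot\pi)\,s_0 .
\end{equation}
The ring $\mathcal R/(X^2)=\mathbb C[X,\pi]/(X^2,\pi^2)$ is an integral
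domain, because a nondegenerate quadratic form in $n+1\geq3$ variables
is irreducible. The element $X\cdot\pi$ is nonzero in it. If $j>0$, it
follows that $X^2$ divides $s_0$, contrary to minimality. So $s$ is a
polynomial, and its degree is non-negative.

On polynomials $\vartheta$ is diagonalizable, with eigenvalues $\pm1$
on $X_\mu\pm\pi_\mu$. Hence $s$ is represented by a polynomial in the
products $(X_\mu-\pi_\mu)(X_\nu+\pi_\nu)$. Subtracting from $D$ the
corresponding polynomial in the $\bar a_\mu a_\nu$, and a left multiple
of $L_E$, leaves a symmetry of lower degree. Negative degrees cannot
occur, so the process ends. Thus {\it for all $n\geq2$ and all $E$,
every symmetry of (\ref{osc}) is a polynomial in the $U(n,1)$
generators.} The exceptional energies of the Hawking-Page model, whose
light cone is reducible, have no counterpart here.

\section{Action of the symmetries on the wormhole modes}

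Take the potential (\ref{morse}) with $\alpha>0$. The solution of
(\ref{radial}) that is damped for large $\tau$ is
\begin{equation}
F_N=F_{-N}=z^{-1/2}W_{\mu,N/\kappa}(z),\qquad
z=\frac{2\sqrt\alpha}{\kappa}e^{\kappa\tau},\quad
\mu=-\frac{\beta}{2\kappa\sqrt\alpha},
\end{equation}
where $W$ is the Whittaker function. Wormhole wave packets are built
from the modes $F_NY$ with $KY=N^2Y$. The continuous series corresponds
to $N=i\lambda$ with real $\lambda$.

The asymptotic form $F_N\sim z^{\mu-1/2}e^{-z/2}$ does not depend on
$N$. Since $R_NF_N$ is again damped, comparison at large $z$ gives
\begin{equation}
R_NF_N=\left[\beta+\sqrt\alpha\,(2N+\kappa)\right]F_{N+\kappa}.
\label{RF}
\end{equation}
The hidden symmetries (\ref{Q}) therefore act, for $\varepsilon=0,1$,
as
\begin{equation}
Q^\varepsilon_{q,\xi}\,F_NY=\frac12\sum_\pm(\pm N)^\varepsilon
\prod_{j=0}^{r-1}
\left[\beta+\sqrt\alpha\,\big((2j+1)\kappa\pm2N\big)\right]
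F_{N\pm q}\,M^{(q)}_{\pm N}Y .
\end{equation}

In \cite{CGM} the action of the $U(2,1)$ generators was written as an
integral over real $\lambda'$, with coefficients that were left
undetermined. We can compute this action directly. Besides the
$J_{\mu\nu}$ and the trace, the generators are spanned by
$\mathcal J_\xi=(\xi\cdot X)^2-(\xi\cdot\partial)^2$ with null $\xi$.
Acting on $\Phi$, the operator $\xi\cdot\partial$ becomes
$e^{-\tau}(y\partial_\tau-Z-\rho y)$. By (\ref{M}) it sends
$\psi(\tau)Y$ to
\begin{equation}
e^{-\tau}\left[(\psi'-N\psi)(yY)_{N+1}+(\psi'+N\psi)(yY)_{N-1}\right],
\end{equation}
where a subscript $N'$ denotes the component with $K=N'^2$, and we take
$N\neq0,\pm1$. Applying this twice and using (\ref{radial}), we find
that the three components of $\mathcal J_\xi$ act on $\psi$ as $-R_N$,
$-2E$ and $-R_{-N}$. Equation (\ref{RF}) then gives
\begin{equation}
\mathcal J_\xi F_NY=-2EF_N(y^2Y)_N
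-2\sum_\pm(E+1\pm N)F_{N\pm2}\,(y^2Y)_{N\pm2}.
\end{equation}

For $n=2$, take polar coordinates $(\zeta,\theta)$ on the pseudosphere,
$y=e^{i\theta}\sinh\zeta$, and
\begin{equation}
\Psi_N^m=a^{-3/2}W_{-E/2,N/2}(a^2)\,e^{im\theta}P^m_{N-1/2}(\cosh\zeta).
\end{equation}
The Legendre recurrence
$(2\nu+1)\sinh\zeta\,P_\nu^m=P_{\nu+1}^{m+1}-P_{\nu-1}^{m+1}$, used
twice, yields
\begin{equation}
\mathcal J_\xi\Psi_N^m=-\frac{E+1+N}{2N(N+1)}\Psi_{N+2}^{m+2}
+\frac{E}{N^2-1}\Psi_N^{m+2}
-\frac{E+1-N}{2N(N-1)}\Psi_{N-2}^{m+2}.
\end{equation}
The other four generators follow by commutation with the $J_{\mu\nu}$.
Thus the integral is replaced by three terms, located at
$\lambda'=\lambda$ and at the complex values $\lambda'=\lambda\mp2i$.

\section{Concluding remarks}

We have determined when the Wheeler-DeWitt equation with scalar fields
on $H^n$, $n\geq2$, and barotropic matter has hidden differential
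symmetries. A non-constant potential must be of Morse type with a
rational exponent, and without a stiff fluid the ordering must be the
conformal one. For these models, this answers the question about
higher-order operators raised in \cite{CDGOR}.

The $U(2,1)$ symmetry of \cite{CGM} is complete for the equation
considered there, and it is the member $\kappa=2$ of an infinite
family. It depends on the normalization $\ell^2=12$. At the string
value $\ell=1$ no operator of any order takes its place. For the
Hawking-Page model, $U(1,1)$ misses some symmetries at every integer
$E$.

Our results concern linear differential operators. They do not cover
non-local symmetries, or operators such as the $SL(2,R)$ generators of
\cite{CGM} that change $E$ and hence the equation. For the Hawking-Page
model, completeness at non-integer $E$ was proved only for coefficients
that are finite sums of real exponentials in $\phi$. For rational
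$\kappa\neq2$, equation (\ref{all}) gives the symmetries up to division
by polynomials in the Casimir operator, and a minimal set of generators
remains to be found.

\end{document}
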